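\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\rH{\mathrm H}
\newcommand\bK{{\bar K}}
\newcommand\bV{{\bar V}}
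\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\len{length}

\begin{document}

\title[The SYZ conjecture in positive characteristic]{The SYZ conjecture for irreducible symplectic varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the hyper-K\"ahler SYZ conjecture in characteristic $p$ for excellent irreducible symplectic varieties of any deformation type with $b_2\geq 7$. Assume that $p$ is larger than the dimension $2n$ and prime to the discriminant and the Fujiki constant. Then every nonzero nef isotropic line bundle is semiample. If $p>2n+1$, it defines a flat fibration over $\PP^n$ whose general fiber is a Lagrangian abelian variety, and every fibration of the variety is of this form. No restriction is placed on the height or the Artin invariant. These statements are deduced from their complex counterparts through a good reduction theorem for Lagrangian fibrations.
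\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about fibrations of irreducible symplectic varieties over an algebraically closed field $k$ of characteristic $p>0$.

\subsection{Genus one fibrations on K3 surfaces}
Much of the arithmetic of K3 surfaces rests on the following classical fact; see \cite[Chapter 2]{Huy16}.

\begin{theorem}\label{thm:K3}
Let $L$ be a primitive nef line bundle with $L^2=0$ on a K3 surface $S$ over $k$. Then $L$ defines a genus one fibration $S\to\PP^1$. If $p>3$, the general fiber is smooth.
\end{theorem}

These fibrations are the setting of the first proofs of the Tate conjecture for K3 surfaces, by Artin--Swinnerton-Dyer \cite{ASD} and Artin \cite{Artin}. They also underlie Zou's recent theorem \cite{Zou} that supersingular K3 surfaces of Artin invariant at most $9$ are unirational. The bound on $p$ comes from Tate's genus change formula \cite{Tate}, and quasi-elliptic K3 surfaces show that it is sharp.

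\subsection{Irreducible symplectic varieties}
Over the complex numbers, the analogue of Theorem \ref{thm:K3} in dimension $2n$ is the \emph{SYZ conjecture}: a nonzero nef line bundle which is isotropic for the Beauville--Bogomolov form $q$ defines a Lagrangian fibration over $\PP^n$. For the four known deformation types, it follows from the work of Bayer--Macr\`i \cite{BM}, Markman \cite{Markman}, Matsushita \cite{Mat17}, Yoshioka \cite{Yoshioka}, Mongardi--Rapagnetta \cite{MR} and Mongardi--Onorati \cite{MO}. For arbitrary type, semiampleness was proved in 2026 by Engel--Mauri \cite{EM} and by OpenAI \cite{OAI1}. The base is $\PP^n$ by Hwang \cite{Hwang} when it is smooth, and by \cite{OAI2} in general.

In positive characteristic, Fu--Li \cite{FL}, Yang \cite{Yang} and Fu--Huang--Li \cite{FHL} have developed a theory of irreducible symplectic varieties based on lifting. Such a variety $X$ is called \emph{excellent} in \cite{FHL} if it lifts, together with a primitive polarization, to an irreducible symplectic variety of characteristic zero with the same Hodge numbers. The deformation type of $X$ is that of the lift. We work under the following hypothesis, taken from \cite[Section 4]{FHL}.

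\begin{condition}\label{cond}
The variety $X$ is an excellent irreducible symplectic variety over $k$, of dimension $2n\geq4$ and deformation type $M$, with $p>2n$ and $b_2(X)\geq 7$. The discriminant and the Fujiki constant $c_M$ of $M$ are $p$-adic units.
\end{condition}

For an excellent variety of type $\mathrm{K3}^{[n]}$, $\mathrm{Kum}^n$, OG6 or OG10, this says only that $p>\dim X$. Our main result is the SYZ conjecture for these varieties.

\begin{theorem}[SYZ conjecture]\label{thm:main}
Let $X$ satisfy Condition \ref{cond}, and let $L$ be a primitive nef line bundle on $X$ with $q(L)=0$, or equivalently with $L^{2n}=0$.
\begin{enumerate}[\upshape (i)]
\item The line bundle $L$ is semiample, and all fibers of the associated fibration have dimension $n$.
\item Suppose that $p>2n+1$. For some integer $d>0$ prime to $p$, the complete linear system $|L^{d}|$ defines a flat fibration $X\to\PP^n_k$. Its general fiber is a Lagrangian abelian variety, and it lifts to a Lagrangian fibration in characteristic zero.
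\end{enumerate}
\end{theorem}

We obtain in particular the theorems of Matsushita and Hwang in positive characteristic, with no smoothness assumption on the base.

\begin{corollary}\label{cor:base}
Let $X$ satisfy Condition \ref{cond} with $p>2n+1$. Let $g\colon X\to Z$ be a morphism to a normal projective variety with $g_*\cO_X=\cO_Z$ and $0<\dim Z<2n$. Then $Z\simeq\PP^n_k$, the morphism $g$ is flat, and its general fiber is a Lagrangian abelian variety.
\end{corollary}

\begin{corollary}\label{cor:parabolic}
Let $X$ be as in Corollary \ref{cor:base}. An automorphism of $X$ whose action on $\NS(X)$ has infinite order and spectral radius $1$ permutes the fibers of a Lagrangian fibration $X\to\PP^n_k$.
\end{corollary}

Lifting $(X,L)$ gives a fibration on the generic fiber, but a priori only a rational map on $X$. The heart of the paper is the following theorem, whose first two parts hold in every residue characteristic.

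\begin{theorem}[Good reduction of Lagrangian fibrations]\label{thm:reduction}
Let $V$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic zero. Let $\cX$ be a smooth projective $V$-scheme with special fiber $X$, such that $\cX_\bK$ is irreducible symplectic of dimension $2n$. Let $f\colon\cX_K\to B_K$ be a fibration and $\cO(1)$ an ample line bundle on $B_K$. Denote by $\cN$ the extension of $f^*\cO(1)$ to $\cX$, and assume that $N=\cN|_X$ is nef.
\begin{enumerate}[\upshape (i)]
\item The line bundle $\cN$ is semiample. It defines an extension $\pi\colon\cX\to B$ of $f$, all of whose fibers have pure dimension $n$.
\item Assume that $(B_K,\cO(1))=(\PP^n_K,\cO_{\PP^n}(1))$ and that $c_1(N)^n\notin p\,\CH^n(X)$. Then $B\simeq\PP^n_V$, the morphism $\pi$ is flat, and $\cN\simeq\pi^*\cO(1)$.
\item If moreover $p>2n+1$, the geometric generic fiber of $X\to\PP^n_k$ is an abelian variety.
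\end{enumerate}
\end{theorem}

\begin{remark}
We use no description of $X$ as a moduli space. Thus Theorem \ref{thm:main} applies to the supersingular varieties of maximal Artin invariant left aside in \cite{FHL}, including the OG10 varieties of Artin invariant $12$, which have no twisted modular lifting.
\end{remark}

\begin{remark}
Theorem \ref{thm:reduction} uses only published results. Theorem \ref{thm:main} also uses the lifting theory of \cite{FHL} and the complex SYZ theorem. The preprints \cite{EM,OAI1,OAI2} are needed only for deformation types other than the known ones, and \cite{OAI2} only for part (ii).
\end{remark}

\begin{remark}
We do not show that an arbitrary isotropic class becomes nef on a smooth birational model, and we do not treat big line bundles. The conjectures of \cite{FL} on algebraic cycles and unirationality for arbitrary deformation types, which motivated this work, are not settled here.
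\end{remark}

\subsection{Idea of the proof}
The fibers of $f$ specialize to connected $n$-cycles on which $N$ is numerically trivial. If a curve of such cycles passed through one point of $X$, they would sweep out an $N$-trivial subvariety of dimension $n+1$. The structure of the cohomology ring forbids this. Hence the rational map from $\cX$ to the space of Chow forms is a morphism, which proves (i).

The base is then a degeneration of $\PP^n$, and the issue is whether the hyperplane class stays Cartier. Its local index divides the class of a fiber, so it is prime to $p$. If a prime $\ell\neq p$ divided it, a Milnor fiber of $B$ would have a cyclic \'etale cover of degree $\ell$. The smoothness of $\cX$ forces this cover to have Euler characteristic $1$, which is absurd. Finally, (iii) comes from the N\'eron--Ogg--Shafarevich criterion at the generic point of $\PP^n_k$.

\subsection{Earlier work}
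The closest precedent for Theorem \ref{thm:reduction} is Matsushita's theorem \cite{Mat17} on Lagrangian fibrations in complex families, which depends on tools from characteristic zero. In characteristic $p$, nef line bundles can fail to be semiample even over $\overline{\mathbb F}_p$ \cite{Totaro}. Witaszek's criterion in mixed characteristic \cite{Witaszek} takes semiampleness on the non-big locus as an input, and here that locus contains all of $X$.

The use of families of numerically trivial cycles, and Lemma \ref{lem:chain}, come from the theory of nef reductions \cite{BCE}. Lemma \ref{lem:goren} is Goren's characterization of projective space \cite{Goren}. The bound $p>2n+1$ enters as in Serre--Tate \cite{ST}.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} gathers the inputs on irreducible symplectic varieties.
\item Sections \ref{sec:extension}, \ref{sec:base} and \ref{sec:fiber} prove the three parts of Theorem \ref{thm:reduction}.
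\item Section \ref{sec:proof} deduces Theorem \ref{thm:main} and its corollaries.
\end{itemize}

\subsection*{Notation and conventions}
\begin{itemize}
\item Varieties are integral. A \emph{fibration} is a morphism $f\colon Y\to Z$ of normal projective varieties with $f_*\cO_Y=\cO_Z$ and $0<\dim Z<\dim Y$.
\item The ring $V$ is always as in Theorem \ref{thm:reduction}. We write $\varpi$ for a uniformizer and $\bV$ for the integral closure of $V$ in $\bK$.
\item The letter $\ell$ denotes a prime different from $p$, and $\Lambda_r=\ZZ/\ell^r\ZZ$. Cohomology with coefficients in $\Lambda_r$ or $\QQ_\ell$ is \'etale, and Tate twists are omitted.
\item If $\cY$ is a regular flat $V$-scheme with integral special fiber, then $\Pic(\cY)\to\Pic(\cY_K)$ is bijective, because the special fiber is a principal divisor. We use this freely.
\end{itemize}

\section{Irreducible symplectic varieties}\label{sec:prelim}

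This section records what we need in characteristic zero, and how to reach it from characteristic $p$.

\subsection{Characteristic zero}
Let $Y$ be an irreducible symplectic variety of dimension $2n$ over an algebraically closed field of characteristic zero. By the Lefschetz principle, we may quote results proved over $\mathbb C$.

The group $\Pic(Y)=\NS(Y)$ is torsion free, and $q$ has signature $(1,\rho-1)$ on it. The Fujiki relation reads $\alpha^{2n}=c\,(2n-1)!!\,q(\alpha)^n$, where $c>0$ is the Fujiki constant. Polarizing it gives
\begin{equation}\label{eq:fujiki}
\alpha^n\beta_1\cdots\beta_n=c\,n!\prod_{i=1}^n q(\alpha,\beta_i)\qquad\text{whenever } q(\alpha)=0 .
\end{equation}
The Euler characteristic of a line bundle $L$ depends only on $q(L)$, so it equals $\chi(\cO_Y)=n+1$ when $q(L)=0$. See \cite{Huy03} for these facts.

\begin{theorem}[Verbitsky, Bogomolov \cite{Verbitsky,Bogomolov}]\label{thm:verbitsky}
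Let $A^*\subset\rH^*(Y,\QQ_\ell)$ be the subalgebra generated by $\rH^2$. Then $A^{2i}=\Sym^i\rH^2$ for $i\leq n$, and the intersection pairing $A^{2i}\times A^{4n-2i}\to\QQ_\ell$ is perfect for all $i$.
\end{theorem}

\begin{theorem}[Matsushita \cite{Mat99,Mat00}]\label{thm:matsushita}
All fibers of a fibration of $Y$ have dimension $n$. The smooth fibers are Lagrangian abelian varieties.
\end{theorem}

The complex SYZ theorem, whose sources were listed in the introduction, will be used in the following form.

\begin{theorem}\label{thm:SYZ0}
A nontrivial nef line bundle $L$ on $Y$ with $q(L)=0$ is semiample and defines a fibration \cite{EM,OAI1}. The base of this fibration is $\PP^n$ \cite{OAI2}.
\end{theorem}

We need to bound the divisibility of the pullback of a hyperplane.

\begin{lemma}\label{lem:d}
Let $f\colon Y\to\PP^n$ be a fibration. If $f^*\cO(1)\simeq P^{r}$ for a line bundle $P$ and a prime $r$, then $r\leq5$.
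\end{lemma}

\begin{proof}
Let $Y'\to Y$ be the cyclic cover of degree $r$ defined by $P$ and the smooth preimage of a general hyperplane. The sheaf $P=\omega_Y\otimes P$ is a direct summand of the pushforward of $\omega_{Y'}$. Hence the sheaves $R^if_*P$ are torsion free, by Koll\'ar's theorem \cite[Theorem 2.1]{Kollar}. They are not all zero, since $\chi(P)=n+1$. A torsion line bundle on an abelian variety has nonzero cohomology only if it is trivial, so $P$ is trivial on the generic fiber of $f$.

Write $P=\cO(D)$ with $D$ vertical. For a hyperplane $h$, the divisor $rD-f^*h$ is principal and vertical, so it is the divisor of a rational function on $\PP^n$. Thus $rD=f^*G$ with $\deg G=1$. Choose a prime divisor $G_0$ whose coefficient in $G$ is prime to $r$. As $f$ is equidimensional, distinct prime divisors have preimages without common components. Therefore $r$ divides every coefficient of $f^*G_0$. By Hwang--Oguiso \cite{HO}, the greatest common divisor of these coefficients, which is the multiplicity of a general fiber over $G_0$, is at most $6$.
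\end{proof}

\subsection{Positive characteristic}
Let $X$ satisfy Condition \ref{cond}. Then $\Pic(X)=\NS(X)$ is torsion free and carries a Beauville--Bogomolov form of signature $(1,\rho-1)$ satisfying the Fujiki relation \cite[Propositions 2.4, 4.19, 4.20]{FHL}.

\begin{proposition}\label{prop:lift}
Let $L$ be a primitive line bundle on $X$ with $q(L)=0$.
\begin{enumerate}[\upshape (a)]
\item The pair $(X,L)$ lifts to a pair $(\cX,\cL)$ over some $V$, with $\cX$ smooth projective and $\cX_\bK$ irreducible symplectic of type $M$.
\item We have $c_1(L)^n\notin p\,\CH^n(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\xi$ be a primitive polarization. The saturation of $\ZZ\xi+\ZZ L$ has a basis $\xi,\zeta$. If $X$ is not supersingular, the deformation functor of $(X,\xi,\zeta)$ is smooth over $W(k)$ by \cite[Proposition 4.8(a)]{FHL}, and any formal lifting is algebraizable.

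If $X$ is supersingular, then $\NS(X)$ has rank $b_2$ by \cite[Theorem 4.13]{FHL}. Since $\lceil b_2/2\rceil-2\geq2$, we can enlarge $\xi,\zeta$ to a basis of a direct summand of rank $\lceil b_2/2\rceil-2$. By \cite[Proposition 4.16]{FHL}, $X$ lifts with these line bundles to a finite flat extension of $W(k)$. We normalize an irreducible component of the base.

In both cases a primitive polarization lifts, so $\cX_\bK$ is of type $M$ by \cite[Theorem 4.17]{FHL}.

(b) Let $\alpha=c_1(L)\in\rH^2_{\mathrm{cris}}(X/W(k))$. It is not divisible by $p$, by \cite[Proposition 2.4(b)]{FHL}. The crystalline Beauville--Bogomolov form is perfect and satisfies the Fujiki relation \cite[Proposition 3.4]{FHL}. Choose $\beta$ with $q(\alpha,\beta)=1$. By \eqref{eq:fujiki}, $\alpha^n\beta^n=c_M\,n!$ is a unit. Hence $c_1(L)^n$ is nonzero in $\rH^{2n}_{\mathrm{dR}}(X/k)$, whereas the de Rham cycle class map kills $p\,\CH^n(X)$.
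\end{proof}

\subsection{Local acyclicity}
The following consequence of smooth base change is used twice.

\begin{lemma}\label{lem:acyclic}
Let $\cY$ be a filtered limit, with affine transition maps, of smooth $V$-schemes of finite type. Then $\rH^i(\cY_\bV,\Lambda_r)\to\rH^i(\cY_\bK,\Lambda_r)$ is bijective for all $i$ and $r$.
\end{lemma}

\begin{proof}
Let $j\colon\Spec\bK\to\Spec\bV$ be the inclusion. Since $\bV$ is strictly henselian and $\bK$ is algebraically closed, $Rj_*\Lambda_r=\Lambda_r$. By the smooth base change theorem, the same holds after pullback to a smooth $\bV$-scheme. Now take cohomology and pass to the limit.
\end{proof}

\section{Extension of Lagrangian fibrations to mixed characteristic}\label{sec:extension}

In this section we prove Theorem \ref{thm:reduction}(i). We keep its notation, and fix a very ample line bundle $\cH$ on $\cX$ with restriction $H$ to $X$.

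\subsection{Numerically trivial subvarieties}

\begin{lemma}\label{lem:dim}
If $N$ is numerically trivial on a closed subvariety $Z\subset X$, then $\dim Z\leq n$.
\end{lemma}

\begin{proof}
Suppose not. Cutting by hyperplanes, we may assume that $\dim Z=n+1$. Identify the rings $\rH^*(X,\QQ_\ell)$ and $\rH^*(\cX_\bK,\QQ_\ell)$, and let $\nu=c_1(N)\neq0$. By Theorem \ref{thm:verbitsky}, the map $\nu\colon A^{2n-2}\to A^{2n}$ is injective, because a symmetric algebra is a domain. Its transpose $\nu\colon A^{2n}\to A^{2n+2}$ is therefore surjective. In particular
\[
c_1(H)^{n+1}=\nu\cdot\alpha\qquad\text{for some }\alpha\in\rH^{2n}(X,\QQ_\ell).
\]
A numerically trivial line bundle on a projective scheme has an algebraically trivial power \cite[Theorem 9.6.3]{Kleiman}. So $\nu$ restricts to zero in $\rH^2(Z,\QQ_\ell)$. This gives $H^{n+1}\cdot Z=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:chain}
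Let $U$ be a projective $k$-scheme, and let $U\to T$ be a surjective morphism to an integral curve, with geometrically connected fibers. Let $P$ be a nef line bundle on $U$ which is numerically trivial on every closed fiber. If $P\cdot T_0=0$ for one integral curve $T_0\subset U$ dominating $T$, then $P$ is numerically trivial.
\end{lemma}

\begin{proof}
First let $U$ be an integral surface; here we do not need connected fibers. After resolving singularities, we may assume that $U$ is smooth. Let $\Phi$ be the pullback of an ample class on $T$. We have $\Phi^2=P\cdot\Phi=0$ and $P^2\geq0$. The Hodge index theorem gives $P\equiv c\Phi$, and intersecting with $T_0$ gives $c=0$.

In general, let $T_1$ be another integral curve dominating $T$. In the geometric generic fiber, join a point of $T_0$ to a point of $T_1$ by a chain of irreducible curves. The closures of their images in $U$ are integral surfaces. The first contains $T_0$, the last contains $T_1$, and consecutive ones share a curve dominating $T$. Applying the first case to each surface in turn, we find $P\cdot T_1=0$.
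\end{proof}

\subsection{Limits of the fibers}
Let $B^\circ\subset B_K$ be a dense open subset over which $f$ is smooth. The fibers of $f$ define a morphism from $B^\circ$ to the Hilbert scheme of $\cX/V$. It is injective on geometric points, hence birational onto its image. Let $\widetilde B$ be the normalization of the closure of the image, and let $\cU\subset\cX\times_V\widetilde B$ be the universal family, with projections
\[
\cX\xleftarrow{\ e\ }\cU\xrightarrow{\ u\ }\widetilde B .
\]
The morphism $u$ is flat and has the same generic fiber as $f$. Hence $\cU$ is integral, $e$ is projective and birational, and the fibers $\cU_t$ have pure dimension $n$. They are geometrically connected because $\widetilde B$ is normal.

Let $t$ be a closed point of $\widetilde B$. By flatness, $N\cdot H^{n-1}\cdot[\cU_t]=0$. Since $N$ is nef, we get $N\cdot H^{n-1}\cdot Z=0$ for each component $Z$ of $\cU_t$. Every curve in $Z$ is a component of a complete intersection of $n-1$ hypersurface sections of $Z$. Thus $N$ is numerically trivial on $\cU_t$.

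Embed $\cX$ in a projective space using $\cH$. Taking Chow forms defines a morphism $\gamma\colon\widetilde B\to\PP$ to a projective space over $V$; see \cite[Chapter 5, \S4]{GIT} and \cite{KM}. Two geometric points have the same image exactly when the corresponding cycles $[\cU_t]$ are equal.

\begin{proposition}\label{prop:morphism}
The rational map $\varphi=\gamma\circ u\circ e^{-1}\colon\cX\dashrightarrow\PP$ is a morphism.
\end{proposition}

\begin{proof}
Let $\Gamma\subset\cX\times_V\PP$ be the image of $\cU$. It is proper and birational over the normal scheme $\cX$. By Zariski's main theorem, it is enough to show that its fiber over each closed point $x\in X$ is finite.

Otherwise there is an integral projective curve $T\subset\widetilde B_k$ such that $\gamma|_T$ is not constant and $x\in\cU_t$ for all $t\in T$. Apply Lemma \ref{lem:chain} to $\cU_T\to T$, the line bundle $e^*N$ and the curve $\{x\}\times T$. It shows that $N$ is numerically trivial on $e(\cU_T)$. By Lemma \ref{lem:dim}, this set has dimension at most $n$. So the cycles $[\cU_t]$, for $t\in T$, are effective combinations of its finitely many irreducible components. Their degree is fixed, so only finitely many cycles occur. Then $\gamma|_T$ is constant, a contradiction.
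\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}(i)]
Let $D$ be the restriction of $\varphi^*\cO_\PP(1)$ to $\cX_\bK$. The image of $\varphi_\bK$ has dimension $n$, so $D$ is nonzero, nef and isotropic. As $D$ is trivial on a general fiber of $f$, we have $\cN_\bK^n\cdot \cH_\bK^{n-1}\cdot D=0$. By \eqref{eq:fujiki}, $q(\cN_\bK,D)=0$. Orthogonal isotropic vectors in a hyperbolic lattice are proportional. Since $\Pic(\cX)$ injects into $\Pic(\cX_\bK)$, some positive powers of $\cN$ and $\varphi^*\cO_\PP(1)$ are isomorphic. Thus $\cN$ is semiample.

Put $B=\Proj\bigoplus_{j\geq0}\rH^0(\cX,\cN^j)$. It is normal, projective and flat over $V$, with generic fiber $B_K$. The natural morphism $\pi\colon\cX\to B$ extends $f$ and satisfies $\pi_*\cO_\cX=\cO_B$. A power of $\cN$ is the pullback of an ample line bundle on $B$. By Lemma \ref{lem:dim}, the closed fibers of $\pi$ have dimension at most $n$, and by semicontinuity so do all fibers. Each component of a fiber has dimension at least that of the generic fiber, which is $n$.
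\end{proof}

\section{The base of the fibration}\label{sec:base}

We now assume that $(B_K,\cO(1))=(\PP^n_K,\cO_{\PP^n}(1))$ and prove Theorem \ref{thm:reduction}(ii).

\subsection{The local index}
Fix a closed point $b\in B$, and let $S=\Spec\cO^{\mathrm h}_{B,b}$. This is a normal, strictly henselian local scheme of dimension $n+1$, and $S_K$ is regular and integral. The scheme $\cX_S=\cX\times_BS$ is a limit of \'etale $\cX$-schemes, so both it and its reduction modulo $\varpi$ are regular. Both are connected, being proper over a henselian local scheme with connected closed fiber $\pi^{-1}(b)$. Since $f_*\cO=\cO$, we obtain
\[
\Pic(S_K)\hookrightarrow\Pic\bigl((\cX_S)_K\bigr)\xleftarrow{\ \sim\ }\Pic(\cX_S).
\]

\begin{definition}
The \emph{index} $m(b)$ is the order of $\cO(1)$ in $\Pic(S_K)$, or equivalently the order of $\cN$ in $\Pic(\cX_S)$.
\end{definition}

The index is finite because a power of $\cN$ comes from $B$. We study it through transverse slices. Let $x$ be a smooth closed point of $\pi^{-1}(b)_{\mathrm{red}}$. Choose $t_1,\dots,t_n\in\cO_{\cX,x}$ restricting to a regular system of parameters on this reduced fiber, and define the \emph{slice}
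\[
\Sigma=\Spec\cO^{\mathrm h}_{\cX,x}/(t_1,\dots,t_n)\longrightarrow\cX_S .
\]
It is regular and strictly henselian of dimension $n+1$. The zero scheme of the $t_i$ is quasi-finite over $B$ at $x$, so $\Sigma\to S$ is finite. It is surjective for dimension reasons. Hence $\Sigma_K\to S_K$ is a finite surjective morphism of regular integral schemes, and is flat. Denote its degree by $\delta$.

The pullback of $\cO(1)$ to $\Sigma_K$ extends to the line bundle $\cN|_\Sigma$ on a local scheme, so it is trivial. Taking norms, we get
\begin{equation}\label{eq:divides}
m(b)\mid\delta .
\end{equation}

\begin{proposition}\label{prop:wild}
The class $c_1(N)^n$ lies in $m(b)\CH^n(X)$.
\end{proposition}

\begin{proof}
As $B$ is flat over $V$, there is a finite extension $K'/K$, with valuation ring $V'$, and a $V'$-point of $B$ through $b$. It lifts to $S$. Let $y\in\PP^n(K')$ be its generic point, and let $\cC\subset\cX_{V'}$ be the schematic closure of $f^{-1}(y)$. The scheme $f^{-1}(y)$ is a complete intersection of $n$ members of $|f^*\cO(1)|$. Specialization of cycles \cite[\S20.3]{Fulton} therefore gives
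\[
[\cC_k]=c_1(N)^n\quad\text{in }\CH^n(X).
\]
Let $Z$ be a component of $\cC_k$, with multiplicity $\mu$. We show that $m(b)$ divides $\mu$.

Since $\dim Z=n$, it is a component of $\pi^{-1}(b)$. Choose a closed point $x\in Z$ at which $\pi^{-1}(b)_{\mathrm{red}}$ is smooth and $\cC_k$ is Cohen--Macaulay. Form a slice $\Sigma$ at $x$, defined by $t=(t_1,\dots,t_n)$. The ring $\cO^{\mathrm h}_{\cC,x}$ is Cohen--Macaulay, and $t$ together with a uniformizer of $V'$ is a system of parameters. Hence $\cO^{\mathrm h}_{\cC,x}/(t)$ is finite and free over $V'$, of rank
\[
\len\cO_{\cC_k,x}/(t)=\operatorname{mult}(t;\cO_{\cC_k,x})=\mu\cdot\operatorname{mult}(t;\cO_{Z,x})=\mu ,
\]
where $\operatorname{mult}$ is the Hilbert--Samuel multiplicity. The generic fiber of this algebra is the ring of functions on $\Sigma\times_S\Spec K'$, which has dimension $\delta$. So $\mu=\delta$, and \eqref{eq:divides} concludes the proof.
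\end{proof}

\subsection{Milnor fibers}
The prime-to-$p$ part of the index vanishes without any further hypothesis.

\begin{proposition}\label{prop:tame}
The index $m(b)$ is a power of $p$.
\end{proposition}

\begin{proof}
Suppose that a prime $\ell\neq p$ divides $m=m(b)$. The line bundle $\cN^{m/\ell}$ and a trivialization of $\cN^m$ on $\cX_S$ define a torsor $\cY\to\cX_S$ under $\mu_\ell\simeq\ZZ/\ell\ZZ$. It is nontrivial, hence connected. Over $K$ the trivialization descends to $S_K$, because $f_*\cO=\cO$. Thus $\cY_K$ is the pullback of a $\ZZ/\ell\ZZ$-torsor $T\to S_K$. We compute the Euler characteristic
\[
\chi=\sum_i(-1)^i\dim\rH^i(T_\bK,\Lambda_1)
\]
in two ways.

\smallskip\noindent\textbf{Step 1.} \emph{The number $\chi$ is defined and divisible by $\ell$.}

The groups $\rH^i(S_\bK,\Lambda_1)$ are the stalks at $b$ of the nearby cycles of $B/V$. They are finite and vanish for large $i$ \cite[Th.\ finitude, 3.2]{SGA}. The direct image of $\Lambda_1$ under $T_\bK\to S_\bK$ corresponds to the regular representation of $\ZZ/\ell\ZZ$ over $\mathbb F_\ell$. It is therefore an iterated extension of $\ell$ copies of $\Lambda_1$. This proves finiteness and gives $\chi=\ell\cdot\chi(S_\bK,\Lambda_1)$.

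\smallskip\noindent\textbf{Step 2.} \emph{The scheme $T_\bK$ is connected.}

Since $\cY$ is connected and proper over the henselian scheme $S$, its closed fiber is connected. For every finite extension $V'$ of $V$, the scheme $\cY_{V'}$ is proper over the henselian local scheme $S_{V'}$, with the same closed fiber. Hence $\cY_\bV$ is connected. By Lemma \ref{lem:acyclic}, so is $\cY_\bK$, which surjects onto $T_\bK$.

\smallskip\noindent\textbf{Step 3.} \emph{Let $\Sigma$ be a slice, of degree $\delta$. Then $\delta$ kills $\rH^i(T_\bK,\Lambda_r)$ for all $i>0$ and all $r$.}

As $\Sigma$ is strictly henselian, $\Sigma\to\cX_S$ lifts to $\Sigma\to\cY$. The induced $S_K$-morphism $\Sigma_K\to T$ is finite and flat, since $T$ is \'etale over $S_K$. Its degree is $\delta/\ell$, since $T$ is connected. By Lemma \ref{lem:acyclic}, pullback along it factors as
\[
\rH^i(T_\bK,\Lambda_r)\to\rH^i(\cY_\bK,\Lambda_r)\simeq\rH^i(\cY_\bV,\Lambda_r)\to\rH^i(\Sigma_\bV,\Lambda_r)\to\rH^i(\Sigma_\bK,\Lambda_r).
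\]
The scheme $\Sigma_\bV$ is strictly henselian, so this map is zero for $i>0$. Its composition with the trace map of the finite flat morphism $\Sigma_\bK\to T_\bK$ is multiplication by $\delta/\ell$. The claim follows.

\smallskip\noindent\textbf{Step 4.} \emph{We have $\chi=1$.}

Put $h^i_r=\len\rH^i(T_\bK,\Lambda_r)$. Additivity in short exact sequences gives $\sum_i(-1)^ih^i_r=r\chi$, and Step 2 gives $h^0_r=r$. Choose $s\geq1$ with $\ell^{s+1}\nmid\delta$, and let $r>s$. Multiplication by $\ell^s$ factors as
\[
\Lambda_r\twoheadrightarrow\Lambda_{r-s}\hookrightarrow\Lambda_r ,
\]
where the first map has kernel $\Lambda_s$ and the second has cokernel $\Lambda_s$. So the kernel of $\ell^s$ on $\rH^i(T_\bK,\Lambda_r)$ has length at most $h^i_s+h^{i-1}_s$. For $i>0$, this kernel is the whole group, by Step 3. Hence $r\chi-r$ stays bounded as $r\to\infty$, and $\chi=1$.

\smallskip
Steps 1 and 4 contradict each other.
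\end{proof}

\subsection{Recognizing projective space}
We recall the proof of the following lemma, to make clear that it does not require normality.

\begin{lemma}[cf.\ \cite{Goren}]\label{lem:goren}
Let $P$ be an ample line bundle of degree $1$ on a projective $k$-variety $Z$ of dimension $m$. Then $h^0(Z,P)\leq m+1$, and a subspace $W\subset\rH^0(Z,P)$ of dimension $m+1$ has no base points.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $W$ be any nonzero subspace, let $0\neq s\in W$, and let $D$ be the divisor of $s$. It has degree $1$, so it is irreducible and generically reduced. If a section $s'$ vanishes on $D_{\mathrm{red}}$, then $s'/s$ is regular at every point of codimension one. It is then regular on the normalization of $Z$, hence constant. So the kernel of $W\to\rH^0(D_{\mathrm{red}},P)$ is spanned by $s$. By induction, $\dim W\leq m+1$, and in case of equality $W$ has no base points on $D$. It has none elsewhere, as $s\in W$.
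\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}(ii)]
By Propositions \ref{prop:wild} and \ref{prop:tame}, we have $m(b)=1$ for every closed point $b$. By flat base change to the henselizations, $\cM=\pi_*\cN$ is invertible and $\pi^*\cM\simeq\cN$. It is ample by the construction of $B$, and it extends $\cO(1)$.

The scheme $B_k$ is irreducible, being the image of $X$. The function $\varpi$ vanishes to order one along $X$, hence also along $B_k$, so $B_k$ is generically reduced. It has no embedded points, since $B$ is normal. Thus $B_k$ is a variety, and $\cM$ has degree $1$ on it by flatness.

The $V$-module $\rH^0(B,\cM)$ is free of rank $n+1$, and its reduction injects into $\rH^0(B_k,\cM)$. By Lemma \ref{lem:goren}, it generates $\cM$. The resulting morphism $B\to\PP^n_V$ is finite and birational, hence an isomorphism. Finally, $\pi$ is an equidimensional morphism of regular schemes, so it is flat.
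\end{proof}

\section{The general fiber}\label{sec:fiber}

In this section we finish the proof of Theorem \ref{thm:reduction}. We assume the hypotheses of part (ii), so that $\pi\colon\cX\to\PP^n_V$ is flat. Let $\eta$ be the generic point of $\PP^n_k$, and let $X_\eta$ be the fiber of $\pi$ over it.

\begin{lemma}\label{lem:integral}
The scheme $X_\eta$ is geometrically integral.
\end{lemma}

\begin{proof}
It is regular and geometrically connected, hence geometrically irreducible. Its geometric multiplicity is a power $p^a$ of $p$. The cycle of a general closed fiber of $X\to\PP^n_k$ is then divisible by $p^a$. This cycle represents $c_1(N)^n$, so $a=0$. Being Cohen--Macaulay and geometrically generically reduced, $X_\eta$ is geometrically reduced.
\end{proof}

Let $R$ be the strict henselization of $\cO_{\PP^n_V,\eta}$. It is a discrete valuation ring with uniformizer $\varpi$. Write $E$ for its fraction field and $\kappa$ for its residue field, and put $\cY=\cX\times_{\PP^n_V}\Spec R$. The scheme $\cY$ is regular. By Lemma \ref{lem:integral}, $\cY_\kappa$ is integral and has a smooth $\kappa$-point, which lifts to an $R$-point. By Theorem \ref{thm:matsushita}, this point makes $A=\cY_E$ an abelian variety of dimension $n$.

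\begin{proposition}\label{prop:good}
If $p>2n+1$, then $A$ extends to an abelian scheme $\cA$ over $R$.
\end{proposition}

\begin{proof}
Every finite extension of $V$ is given by an Eisenstein polynomial, which stays Eisenstein over $R$. So $R\otimes_V\bV$ is a strictly henselian valuation ring with residue field $\kappa$ and fraction field $E_\infty=E\otimes_K\bK$. The field $E_\infty$ contains all roots of $\varpi$, hence the maximal tame extension of $E$. Therefore $G=\Gal(\bar E/E_\infty)$ is a pro-$p$ group.

Choose $\ell$ to be a primitive root modulo $p$. As $p-1>2n$, the order of $\mathrm{GL}_{2n}(\Lambda_r)$ is prime to $p$. Hence $G$ acts trivially on $\rH^1(A_{\bar E},\Lambda_r)$. Consider the pullback maps
\[
\rH^1(\cY,\Lambda_r)\to\rH^1(\cY_\bV,\Lambda_r)\to\rH^1(A_{E_\infty},\Lambda_r)\to\rH^1(A_{\bar E},\Lambda_r).
\]
The first is bijective by proper base change, both sides being $\rH^1(\cY_\kappa,\Lambda_r)$. The second is bijective by Lemma \ref{lem:acyclic}. The third is bijective by the Hochschild--Serre spectral sequence, since $G$ is pro-$p$ and acts trivially.

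Thus every class in $\rH^1(A_{\bar E},\Lambda_r)$ comes from $\cY$, and is fixed by $\Gal(\bar E/E)$. This holds for all $r$, so the N\'eron--Ogg--Shafarevich criterion \cite[\S7.4, Theorem 5]{BLR} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}(iii)]
A rational map from a regular scheme to an abelian scheme is everywhere defined \cite[\S8.4, Corollary 6]{BLR}. So the identity of $A$ extends to a proper birational $R$-morphism $g\colon\cY\to\cA$. Extend $\cH|_A$ to a line bundle $\cH'$ on the regular scheme $\cA$. The line bundles $g^*\cH'$ and $\cH|_\cY$ agree on the generic fiber, so they are isomorphic. Hence $g^*\cH'$ is ample, and $g$ is finite. Since $\cA$ is normal, $g$ is an isomorphism. In particular $\cY_\kappa$ is an abelian variety.
\end{proof}

\section{The SYZ conjecture in positive characteristic}\label{sec:proof}

It remains to combine Theorem \ref{thm:reduction} with the results of Section \ref{sec:prelim}.

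\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a lifting $(\cX,\cL)$ as in Proposition \ref{prop:lift}(a). The line bundle $\cL_\bK$ is nontrivial, nef and isotropic. It is also primitive, because a root would extend to $\cX$ after a finite base change and give a root of $L$. By the first assertion of Theorem \ref{thm:SYZ0}, it defines a fibration $f$. Theorem \ref{thm:reduction}(i) shows that $\cL$ is semiample with $n$-dimensional fibers. Restricting to $X$ and taking the Stein factorization proves (i).

Now let $p>2n+1$, so that $p\geq7$. By the second assertion of Theorem \ref{thm:SYZ0}, we may enlarge $V$ so that the base of $f$ is $\PP^n_K$. Since $\cL_\bK$ is primitive, $f^*\cO(1)\simeq\cL_K^d$ for an integer $d>0$. By Lemma \ref{lem:d}, $p$ does not divide $d$. Proposition \ref{prop:lift}(b) then gives
\[
c_1(L^d)^n=d^n\,c_1(L)^n\notin p\,\CH^n(X).
\]
By Theorem \ref{thm:reduction}(ii) and (iii), $f$ extends to a flat morphism $\pi\colon\cX\to\PP^n_V$ with $\pi^*\cO(1)\simeq\cL^d$, and the general fiber of $\pi_k\colon X\to\PP^n_k$ is an abelian variety. In particular $\pi_{k*}\cO_X=\cO_{\PP^n_k}$, so $\pi_k$ is a fibration given by the complete linear system $|L^d|$.

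To see that the smooth fibers are Lagrangian, choose $\sigma\in\rH^0(\cX,\Omega^2_{\cX/V})$ not divisible by $\varpi$. Its reduction is nonzero, so it is the symplectic form of $X$ up to a scalar. On the smooth locus of $\pi$, the image of $\sigma$ in the locally free sheaf $\Omega^2_{\cX/\PP^n_V}$ vanishes over $K$, by Theorem \ref{thm:matsushita}. It therefore vanishes identically.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:base}]
The pullback of an ample line bundle on $Z$ is nontrivial and nef, with vanishing top self-intersection. It is a positive power of a primitive line bundle $L$, to which Theorem \ref{thm:main} applies. Both $g$ and the fibration provided by that theorem are the natural morphism $X\to\Proj\bigoplus_{j\geq0}\rH^0(X,L^j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:parabolic}]
The automorphism acts on the hyperbolic lattice $\NS(X)$ as a parabolic isometry. Such an isometry preserves a unique isotropic ray in the closure of the positive cone. This ray is rational, and it is the limit of the iterates of any ample ray. Its primitive generator $L$ is thus nef, isotropic and invariant. The automorphism acts on the linear system $|L^d|$ of Theorem \ref{thm:main}, and hence permutes the fibers of the corresponding fibration.
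\end{proof}

\end{document}
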